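# Horizon-Independent Iteration Complexity of Interior-Point Methods for Model Predictive Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interior-point methods solve the quadratic programs of model predictive control (MPC) in a number of iterations that hardly changes with the horizon $N$, yet the known worst-case bounds grow like $\sqrt N$. We prove bounds that do not depend on $N$. For a controllable linear system with state and input constraints and a uniform Slater point, primal-dual path following reduces every KKT residual to $O(\epsilon)$ in $O(\epsilon^{-1/2})$ Newton steps from a trivial infeasible start. The count is $O(\epsilon^{-1/4})$ for strongly convex costs. It is $O(\log(1/\epsilon))$ under uniform linear independence and second-order conditions, without strict complementarity. The exponents $1/2$ and $1/4$ are optimal among methods that track the central path. The key step is to show that the Newton system has a finite decay length all along the path, and that this length replaces the problem dimension in the analysis. The upper bounds extend to long-step methods and to graphs of polynomial growth. They fail on trees.

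## I. Introduction

Model predictive control computes each control action by solving a constrained optimal control problem. Interior-point methods (IPMs) are among the standard solvers for this task [1], [2]. For linear dynamics and a given initial state $x_0$, the problem reads

$$
\begin{aligned}
\min\ &\sum_{k=0}^N \tfrac12 z_k^\top Q_kz_k+q_k^\top z_k,\\
\text{s.t. }\ &x_{k+1}=A_kx_k+B_ku_k+e_{k+1}, &&k=0,\dots,N-1,\\
&C_kz_k\le d_k, &&k=0,\dots,N,
\end{aligned}\tag{1}
$$

where $z_k=(x_k,u_k)$, except that $z_0=u_0$ and $z_N=x_N$. We assume $Q_k\succeq0$, so linear programs are included.

The running time of an IPM is the cost of a Newton step times the number of steps. The first factor is linear in $N$ [1]. The second is poorly understood. Practical solvers need a few dozen iterations almost regardless of size, whereas the best certified bounds for (1) are of order $\sqrt N\log(N/\epsilon)$ [3]–[5]. This discrepancy is discussed in [4], [5]. It matters because a real-time controller must be budgeted for its worst case. No argument valid for all linear programs can remove it, since the central path of a general program can force polynomially many steps [6], [7].

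In this paper we remove the dependence on $N$. Our assumptions are bounds on the data, controllability, strict feasibility and coercivity, all uniform in $N$. The table gives the number of Newton steps needed to bring the KKT residual to $O(\epsilon)$ in the maximum norm.

| Problem class | Full-step method | Long-step method | Lower bound for tracking the path |
|---|---|---|---|
| convex | $O(\epsilon^{-1/2})$ | $O(\epsilon^{-1})$ | $\Omega(\epsilon^{-1/2})$ |
| strongly convex | $O(\epsilon^{-1/4})$ | $O(\epsilon^{-1/2})$ | $\Omega(\epsilon^{-1/4})$ |
| regular solution | $O(\log(1/\epsilon))$ | $O(\log(1/\epsilon))$ | – |

Both methods use the ordinary primal-dual Newton direction. The first two rows allow the active constraints to be linearly dependent, which is common when state and input constraints are active together.

The main ingredient is exponential decay of the inverse KKT matrix. Such decay is known for well-conditioned problems [8]–[10], and [11] turns it into a stagewise error recursion for Newton's method on equality-constrained programs. We also measure Newton errors locally. The decay results do not apply directly, however, because the interior-point matrix becomes ill conditioned as the barrier parameter $\mu$ tends to zero. We first bound all multipliers uniformly near the central path. We then use exponential weights, as in [12], [13], to show that the decay length $\ell(\mu)$ is $O(\mu^{-1})$, $O(\mu^{-1/2})$ or $O(1)$ in the three cases. In a suitable local norm, the path-following argument then works with $\ell(\mu)$ in place of the dimension.

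**Relationship to existing complexity results.**

(a) The certificates in [3]–[5] depend only on the dimension and the tolerance, and they grow like $\sqrt N$. Our bounds depend on the constants in the assumptions but not on $N$.

(b) The weighted path of Lee and Sidford [14] needs $\tilde O(\sqrt{\mathrm{rank}})$ iterations, which is again $\sqrt N$ for (1). The nearly linear-time algorithm for small treewidth in [15] keeps the square-root iteration count and makes the iterations cheap. Vladu [16] obtains a cube-root count for M-matrices.

(c) Function-space analyses [17], [18] treat mesh refinement on a fixed domain, mainly with control constraints. Here the domain grows and states may be constrained. Horizon-independent bounds are also known for first-order methods on well-conditioned MPC problems [19].

To our knowledge, no earlier interior-point iteration bound for (1) is independent of the horizon.

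**Structure of the paper.** Section II states the assumptions and Section III the algorithms. Section IV contains the upper bounds, Section V the lower bounds, and Section VI the conclusions. Proofs are in the appendices.

**Notations.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|v\|_Q^2=v^\top Qv$, $v_+$ for the positive part, and $\mathbf 1$ for the vector of ones. Products $u\circ v$, quotients and inequalities of vectors are entrywise. The subvector of $v$ at stage or node $k$ is $v_k$, and $\|v\|_\infty=\max_k\|v_k\|$. The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on $\Upsilon,\gamma,D$ from Section II and on the fixed parameters of the algorithms.

## II. Preliminaries

We work on a finite connected graph with node set $V$ and distance $\operatorname{dist}$. Every variable and every constraint belongs to a node. The problem is

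$$
\min\ \tfrac12z^\top Qz+q^\top z\quad\text{s.t.}\quad Ez=e,\quad Cz\le d,\tag{2}
$$

where $Q\succeq0$ and $C$ are block diagonal, and $E_{kj}=0$ if $\operatorname{dist}(k,j)>1$. Problem (1) is the case of a path. With $w=(z,y,s,\lambda)$, define the affine map

$$
F(w)=\big(Qz+q+E^\top y+C^\top\lambda,\ \ Ez-e,\ \ Cz+s-d\big),
$$

and let $F'$ be its linear part. The KKT conditions are $F(w)=0$, $s\circ\lambda=0$ and $s,\lambda\ge0$.

Fix $\Upsilon\ge2$, $\gamma\in(0,1)$ and an integer $D\ge1$. Assumptions 1–4 are in force throughout Sections III and IV.

**Assumption 1 (Bounded data and growth).** Each node has at most $\Upsilon$ variables and $\Upsilon$ constraints. All blocks of $Q,C,E,q,e,d$ have norm at most $\Upsilon$. Every ball of radius $r$ has at most $\Upsilon(1+r)^D$ nodes.

For (1) we have $D=1$.

**Assumption 2 (Controllability).** $EE^\top\succeq\gamma I$.

For (1), this follows from uniform controllability in $t$ steps. Given a residual in the equation for $x_k$, set $x_k$ equal to it and steer the state to zero in $t$ steps, or use zero inputs if fewer steps remain. Superposing these responses gives a right inverse of $E$ whose norm is bounded independently of $N$.

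**Assumption 3 (Uniform Slater condition).** There is $\bar z$ with $\|\bar z\|_\infty\le\Upsilon$, $E\bar z=e$ and $d-C\bar z\ge\gamma\mathbf 1$.

The algorithms do not need to know $\bar z$.

**Assumption 4 (Coercivity).** For all $v$,

$$
\gamma\|v\|^2\le\|v\|_Q^2+\|Ev\|^2+\|(Cv)_+\|^2 .
$$

If $D\ge2$, the inequality holds with the term $\|v\|_Q^2$ omitted.

Assumption 4 holds if all variables have lower and upper bounds. For (1), it also follows from the first of the next two conditions, which are optional.

**Assumption 5 (Strong convexity).** $Q+E^\top E\succeq\gamma I$.

**Assumption 6 (Regular solution).** There is a KKT point $w^\star$ such that, with $\mathcal A=\{i:s_i^\star<\gamma\}$, $\mathcal P=\{i:\lambda_i^\star\ge\gamma\}$ and $J=\binom{E}{C_{\mathcal A}}$,

$$
JJ^\top\succeq\gamma I,\qquad Q+E^\top E+C_{\mathcal P}^\top C_{\mathcal P}\succeq\gamma I .
$$

These are uniform versions of the linear independence constraint qualification and the strong second-order sufficient condition; compare [10]. Strict complementarity is not required. We set

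$$
a=1\ \text{ in general},\qquad a=\tfrac12\ \text{ under Assumption 5},\qquad a=0\ \text{ under Assumption 6}.
$$

Each result below holds for every value of $a$ that applies to the problem.

## III. Two Path-Following Methods

Choose $w^0$ with $s^0,\lambda^0>0$, $s^0\circ\lambda^0=\mathbf 1$ and $\|w^0\|_\infty\le\Upsilon$. One choice is $z^0=0$, $y^0=0$, $s^0=\lambda^0=\mathbf 1$. As usual for infeasible methods [20], we follow the path

$$
F(w)=\mu F(w^0),\qquad s\circ\lambda=\mu\mathbf 1,\qquad 0<\mu\le1 .
$$

When $F(w^0)=0$, this is the central path.

**Definition 1.** For $\beta\in(0,1)$, the neighborhood $\mathcal N(\beta)$ consists of the pairs $(w,\mu)$ with $0<\mu\le1$ and

$$
F(w)=\mu F(w^0),\qquad s,\lambda>0,\qquad \beta\mu\mathbf 1\le s\circ\lambda\le\beta^{-1}\mu\mathbf 1 .
$$

This is the symmetric neighborhood studied in [21], taken relative to the path parameter $\mu$. At such a pair, consider the linear system

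$$
F'\Delta=t\mu F(w^0),\qquad \lambda\circ\Delta s+s\circ\Delta\lambda=\mu f,\tag{3}
$$

and write $\sigma=\Delta s/s$ and $\nu=\Delta\lambda/\lambda$. The Newton step $\Delta(\theta)$ toward the parameter $(1-\theta)\mu$ solves (3) with $t=-\theta$ and $f=(1-\theta)\mathbf 1-s\circ\lambda/\mu$. The point $w+\alpha\Delta(\theta)$ has residual $(1-\alpha\theta)\mu F(w^0)$ and complementarity products

$$
(1-\alpha)\,s\circ\lambda+\alpha(1-\theta)\mu\mathbf 1+\alpha^2\,s\circ\lambda\circ\sigma\circ\nu .\tag{4}
$$

Both algorithms start at $(w^0,1)$ and stop when $\mu\le\epsilon$, where $0<\epsilon\le1/2$.

**Algorithm 1 (Full steps).** Fix $\theta_0>0$. In each iteration, put $\theta=\theta_0\mu^{aD/2}$ and update
$$(w,\mu)\leftarrow\big(w+\Delta(\theta),\ (1-\theta)\mu\big).$$

**Algorithm 2 (Long steps).** Fix any $\beta,\theta\in(0,1)$. In each iteration, update
$$(w,\mu)\leftarrow\big(w+\alpha\Delta(\theta),\ (1-\alpha\theta)\mu\big),$$
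with the largest $\alpha\le1$ for which the whole step stays in $\mathcal N(\beta)$.

**Remark 1.** Algorithm 1 differs from the classical short-step method only in its choice of $\theta$, which classically shrinks with the dimension. Algorithm 2 uses no information about the constants or the problem class. For (1), system (3) is block tridiagonal, so an iteration of either method costs $O(N)$ operations.

## IV. Convergence Analysis

The analysis has three steps.

(a) We bound all points of $\mathcal N(\beta)$ in the maximum norm.

(b) We determine the decay length of system (3).

(c) We use the decay length to bound the step sizes from below.

### A. Uniform bounds near the path

**Definition 2.** For $k\in V$ and $L\ge1$, the operator $\chi=\chi_{k,L}$ multiplies the entries at node $j$ by $\chi_j=\exp(-\operatorname{dist}(j,k)/L)$.

The growth condition gives

$$
\sum_j\chi_j^2\le\int_0^\infty\frac2L\exp(-2r/L)\,\Upsilon(1+r)^D\,dr\le KL^D.\tag{5}
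$$

The first lemma contains weighted forms of monotonicity and of our assumptions.

**Lemma 1.** *There is a constant $L_0\ge1$ with the following property. Let $L\ge L_0$, let $\delta$ be any primal-dual vector, and put $(\hat z,\hat y,\hat s,\hat\lambda)=\chi\delta$ and $R=\|\chi F'\delta\|$. Then*

$$
\|\hat z\|_Q^2-\hat s^\top\hat\lambda\le R\big(\|\hat z\|+\|\hat y\|+\|\hat\lambda\|\big)+\frac KL\|\hat y\|\|\hat z\|,\tag{6}
$$

$$
\|\hat z\|+\|\hat y\|\le K\big(\|\hat z\|_Q+\|\hat s\|+\|\hat\lambda\|+R\big).\tag{7}
$$

*Under Assumptions 5 and 6, respectively,*

$$
\|\hat z\|\le K\big(\|\hat z\|_Q+R\big),\tag{8}
$$

$$
\|\hat z\|+\|\hat y\|+\|\hat\lambda\|\le K\big(\|\hat z\|_Q+\|\hat s_{\mathcal P}\|+\|\hat\lambda_{\mathcal A^c}\|+R\big).\tag{9}
$$

*Proof.* See Appendix A.1.

The usual argument with a Slater point bounds only the average of the multipliers. We need a bound on each of them.

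**Lemma 2.** *If $(w,\mu)\in\mathcal N(\beta)$, then $\|w\|_\infty\le K$.*

*Proof.* See Appendix A.2.

**Lemma 3.** *Under Assumption 6, every $(w,\mu)\in\mathcal N(\beta)$ satisfies $\|w-w^\star\|_\infty\le K\sqrt\mu$.*

*Proof.* See Appendix A.3.

### B. Decay length of the Newton system

**Theorem 1 (Localization).** *There are constants $K_0,K_1\ge1$ with the following property. Let $(w,\mu)\in\mathcal N(\beta)$ and $\ell(\mu)=K_0\mu^{-a}$. Then (3) has a unique solution, and for all $k\in V$ and $L\ge\ell(\mu)$,*

$$
\|\chi_{k,L}\sigma\|+\|\chi_{k,L}\nu\|\le K_1\big(|t|L^{D/2}+\|\chi_{k,L}f\|\big).
$$

*Proof.* See Appendix B.

In particular, if $t=0$ and $f$ is supported at node $j$, the relative changes of slacks and multipliers at node $k$ decay like $\exp(-\operatorname{dist}(j,k)/\ell(\mu))$. The three values of $a$ come from the last term of (6). Strong convexity gains a factor $\sqrt\mu$ in $\hat z$, and regularity gains this factor in both $\hat z$ and $\hat y$.

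**Definition 3.** For $\ell\ge1$, define the Morrey-type norm
$$M_\ell(v)=\sup\big\{L^{-D/2}\|\chi_{k,L}v\|:\ k\in V,\ L\ge\ell\big\}.$$

This norm is nonincreasing in $\ell$. By (5) and the definition,

$$
\ell^{-D/2}\|v\|_\infty\le M_\ell(v)\le K\|v\|_\infty,\qquad M_\ell(u\circ v)\le\|u\|_\infty M_\ell(v).\tag{10}
$$

With $\ell=\ell(\mu)$, Theorem 1 gives

$$
M_\ell(\sigma)+M_\ell(\nu)\le K_1\big(|t|+M_\ell(f)\big).\tag{11}
$$

The classical analysis uses the root mean square over all constraints, and loses the square root of their number when passing to the maximum norm. By (10), we lose only $\ell^{D/2}$.

### C. Iteration bounds

For $p\ge0$, let $\mathcal T_p(\epsilon)=\epsilon^{-p}$ if $p>0$ and $\mathcal T_0(\epsilon)=\log(1/\epsilon)$.

**Theorem 2 (Full steps).** *There is $\bar\theta>0$, depending only on $\Upsilon,\gamma,D$, such that for $\theta_0\le\bar\theta$, Algorithm 1 stays in $\mathcal N(1/2)$ and stops within $K\theta_0^{-1}\mathcal T_{aD/2}(\epsilon)$ iterations.*

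**Theorem 3 (Long steps).** *Algorithm 2 stops within $K\mathcal T_{aD}(\epsilon)$ iterations.*

*Proofs.* See Appendices C.1 and C.2.

In both cases, the output satisfies $\|F(w)\|_\infty\le K\epsilon$ and $0<s\circ\lambda\le K\epsilon\mathbf 1$. Under Assumption 6, it also satisfies $\|w-w^\star\|_\infty\le K\sqrt\epsilon$. Taking $D=1$ gives the upper bounds in the introduction. For an important class of controllers, regularity holds automatically.

**Corollary 1 (Input-constrained MPC).** *Let (1) satisfy Assumption 1. Suppose that $\|A_{k-1}\cdots A_j\|\le\Upsilon(1-\gamma)^{k-j}$ for $j<k$ and that $z_k^\top Q_kz_k\ge\gamma\|u_k\|^2$ for $k<N$. Suppose also that the inequalities are boxes on the inputs, with sides at least $2\gamma$. Then Algorithm 2, and Algorithm 1 with $a=0$ and a suitable constant $\theta_0$, stop within $K\log(1/\epsilon)$ iterations and $KN\log(1/\epsilon)$ operations.*

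*Proof.* See Appendix C.3.

**Remark 2 (Unknown constants).** One may guess $\theta_0$ and restart with $\theta_0/2$ whenever an iterate leaves $\mathcal N(1/2)$. The bounds on the run lengths form a geometric series, so Theorem 2 persists up to a constant factor.

**Remark 3 (Accuracy).** The tolerance applies to each constraint separately. To make the total complementarity gap $O(\epsilon)$, replace $\epsilon$ by $\epsilon/N$. In the regular case, the count becomes $O(\log(N/\epsilon))$ in place of $O(\sqrt N\log(N/\epsilon))$. In the other two cases, our bounds improve on the classical one when $N$ is large relative to the inverse of the per-constraint tolerance.

## V. Worst-Case Examples

We count the straight segments needed to follow the central path, as in [22], [23]. Let $s(\mu)$ be the slack vector on the central path of (2).

**Definition 4.** Let $\Gamma\ge1$. A polygonal curve *$\Gamma$-tracks* the central path on an interval $I$ if, for every $\mu\in I$, it contains a point $z$ with
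$$\Gamma^{-1}s(\mu)\le d-Cz\le\Gamma s(\mu).$$

When started at the central point for $\mu=1$, Algorithm 1 produces a curve that $2$-tracks the path on $[\epsilon,1]$; see Appendix C.1. The next theorem shows that its exponents cannot be improved.

**Theorem 4 (Optimal exponents).** *Let $a\in\{1,\frac12\}$ and $\Gamma\ge1$. For every sufficiently small $\epsilon$ and every $N\ge\epsilon^{-3a/2}$, there is an instance of (1) with one state and two inputs such that:*

1. *Assumptions 1–4 hold with absolute constants, with $Q=0$ if $a=1$ and $Q=I$ if $a=\frac12$.*
2. *Every curve that $\Gamma$-tracks the central path on $[\epsilon,2\epsilon]$ has at least $c\,\Gamma^{-4}\epsilon^{-a/2}$ segments.*

***Proof idea.*** An integrator adds up $m\asymp\epsilon^{-a}$ inputs, each of which the barrier holds at distance of order $\mu$ from its bound. When the sum meets a state constraint, the path turns within a relative change $m^{-1/2}$ of $\mu$. We place about $\sqrt m$ such turns in $[\epsilon,2\epsilon]$. The use of many constraints to sharpen a turn is familiar from [6], [7].

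*Proof.* See Appendix D.1.

Sparsity and good conditioning alone do not give a bound independent of size.

**Theorem 5 (Failure on trees).** *For every $\Gamma\ge1$, there are arbitrarily large instances of (2) on trees of degree at most four, with $Q=I$, such that:*

1. *Assumptions 1–6 hold with absolute constants, except for the growth condition.*
2. *Every curve that $\Gamma$-tracks the central path on $[\frac12,1]$ has at least $c\,\Gamma^{-2}|V|^{1/4}$ segments.*

*Proof.* See Appendix D.2.

## VI. Conclusion

We showed that the iteration count of primal-dual path following for linear MPC is governed by the decay length of the Newton system, which does not depend on the horizon. The proof bounds the multipliers at every stage, estimates the decay length, and follows the path in a local norm. The resulting complexity is logarithmic at regular solutions. Without regularity, tracking the central path takes $\Theta(\epsilon^{-1/2})$ steps in the worst case, or $\Theta(\epsilon^{-1/4})$ for strongly convex costs.

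Several questions remain. Theorem 4 does not cover methods that leave every constant-factor neighborhood of the central slacks, which Algorithm 2 may do. We do not know whether the exponents in Theorem 3, or those in Theorem 2 for $D\ge2$, are optimal. Finally, we did not optimize the constants, and a practical certificate would require sharper ones.

## Appendix A. Proofs of Results in Section IV-A

### A.1 Proof of Lemma 1

Let $E_+=\chi E\chi^{-1}$ and $E_-=\chi^{-1}E\chi$. For adjacent nodes $j,l$ we have $|\chi_j/\chi_l-1|\le2/L$, and the degrees are bounded. Hence $\|E_\pm-E\|\le K/L$.

Write $\chi F'\delta=(p_1,p_2,p_3)$. Since $\chi$ commutes with $Q$ and $C$,

$$
Q\hat z+E_-^\top\hat y+C^\top\hat\lambda=p_1,\qquad E_+\hat z=p_2,\qquad C\hat z+\hat s=p_3 .
$$

Multiply these equations by $\hat z$, $-\hat y$ and $-\hat\lambda$, and add. The result is

$$
\|\hat z\|_Q^2-\hat s^\top\hat\lambda=p_1^\top\hat z-p_2^\top\hat y-p_3^\top\hat\lambda+\hat y^\top(E_+-E_-)\hat z,
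$$

which gives (6). The same equations give, for every index set $\mathcal I$,

$$
\|E\hat z\|\le R+\tfrac KL\|\hat z\|,\qquad \|C_{\mathcal I}\hat z\|\le R+\|\hat s_{\mathcal I}\|,\tag{12}
$$

$$
\|E^\top\hat y+C^\top\hat\lambda\|\le R+K\|\hat z\|+\tfrac KL\|\hat y\|.\tag{13}
$$

Apply Assumption 4, Assumption 5, or the second inequality of Assumption 6 to $\hat z$, and insert (12). For large $L_0$, the term $K\|\hat z\|/L$ is absorbed on the left. This proves the bounds on $\hat z$ in (7), (8) and (9).

By Assumption 2, $\sqrt\gamma\|\hat y\|$ is at most the left side of (13) plus $K\|\hat\lambda\|$. Under Assumption 6, $\sqrt\gamma\|(\hat y,\hat\lambda_{\mathcal A})\|$ is at most the left side of (13) plus $K\|\hat\lambda_{\mathcal A^c}\|$. Absorbing $K\|\hat y\|/L$ completes (7) and (9). ∎

### A.2 Proof of Lemma 2

Put

$$
\tilde z=\mu z^0+(1-\mu)\bar z,\qquad \tilde s=\mu s^0+(1-\mu)(d-C\bar z),\qquad h=z-\tilde z,\qquad H=\|h\|_\infty .
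$$

Then $c\mathbf 1\le\tilde s\le K\mathbf 1$. The equation $F(w)=\mu F(w^0)$ gives

$$
Eh=0,\qquad Ch=\tilde s-s,\qquad Qh+E^\top y+C^\top\lambda=g,\qquad\|g\|_\infty\le K.\tag{14}
$$

Below, $L\ge L_1$ for a sufficiently large constant $L_1$.

*Step 1: the primal variables.* We have $(Ch)_+\le\tilde s$ and $\|E\chi h\|\le K\|\chi h\|/L$. Assumption 4 applied to $\chi h$, together with (5), yields

$$
\|\chi h\|^2\le K\big(\|\chi h\|_Q^2+L^D\big).\tag{15}
$$

If $D\ge2$, the $Q$ term is absent. Taking $L=L_1$ and varying the center $k$ then gives $H\le K$.

*Step 2: the equality multipliers.* We have $y=P(g-Qh-C^\top\lambda)$ with $P=(EE^\top)^{-1}E$. For a constant $\tau\ge\max(\|E\|^2,1)$,

$$
P=\tau^{-1}\sum_{n\ge0}(I-EE^\top/\tau)^nE .
$$

The $n$th term has norm at most $K(1-\gamma/\tau)^n$ and couples only nodes within distance $2n+1$. Hence $\|P_{jl}\|\le K\exp(-c\operatorname{dist}(j,l))$, as in [8], [10]. Since $\chi_j^2\le\chi_l^2\exp(2\operatorname{dist}(j,l)/L)$, the growth condition gives

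$$
\sum_j\chi_j^2\|y_j\|\le K\sum_j\chi_j^2\big(1+\|h_j\|+\|\lambda_j\|\big).\tag{16}
$$

*Step 3: the inequality multipliers.* Multiply the third equation of (14) by $\chi^2h$:

$$
\|\chi h\|_Q^2+\lambda^\top\chi^2\tilde s=\lambda^\top\chi^2s+g^\top\chi^2h-y^\top E\chi^2h .
$$

Because $Eh=0$, the block $(E\chi^2h)_j$ equals $\sum_l(\chi_l^2-\chi_j^2)E_{jl}h_l$. Its norm is at most $K\chi_j^2H/L$. Let $S=\sum_j\chi_j^2\|\lambda_j\|$. By (5), (16) and $s\circ\lambda\le\beta^{-1}\mathbf 1$,

$$
\|\chi h\|_Q^2+cS\le K\Big(1+\frac HL\Big)\big(L^D+L^{D/2}\|\chi h\|\big)+\frac{KH}{L}S .
$$

Choose $L=L_1+K'H$, with the constant $K'$ so large that the last term is at most $cS/2$. By (15) and Young's inequality, $\|\chi h\|^2+S\le KL^D$. The center $k$ is arbitrary, so

$$
H^2+\|\lambda\|_\infty\le K(1+H)^D .
$$

For $D=1$ this implies $H\le K$, which Step 1 already gave for $D\ge2$. Thus $z$ and $\lambda$ are bounded. The bound on $s$ follows from (14), and the bound on $y$ from the decay of $P$. ∎

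### A.3 Proof of Lemma 3

Apply Lemma 1 to $\delta=w-w^\star$. Here $R\le K\mu L^{D/2}$. For every inequality $i$,

$$
-\delta s_i\,\delta\lambda_i=s_i\lambda_i^\star+s_i^\star\lambda_i-s_i\lambda_i .
$$

For $i\in\mathcal P$ we have $s_i^\star=0$, so Lemma 2 gives $s_i\lambda_i^\star\ge\gamma s_i\ge c(\delta s_i)^2$. Likewise, $s_i^\star\lambda_i\ge c(\delta\lambda_i)^2$ for $i\notin\mathcal A$. Put $Y=\|\hat z\|_Q+\|\hat s_{\mathcal P}\|+\|\hat\lambda_{\mathcal A^c}\|$. Then (6) and (9) give

$$
Y^2\le K\mu L^D+KR(Y+R)+\frac KL(Y+R)^2 .
$$

Fixing $L$ as a large constant yields $Y\le K\sqrt\mu$. By (9) and $\|\hat s\|\le R+K\|\hat z\|$, we get $\|\delta_k\|\le\|\chi\delta\|\le K\sqrt\mu$ for every $k$. ∎

## Appendix B. Proof of Theorem 1

Let $\Delta$ solve (3), and apply Lemma 1 to $\delta=\Delta$. Put

$$
X^2=\|\chi\sigma\|^2+\|\chi\nu\|^2+\mu^{-1}\|\hat z\|_Q^2,\qquad T=|t|L^{D/2}+\|\chi f\| .
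$$

Then $R\le K\mu T$. With $\pi_i=s_i\lambda_i$, the second equation of (3) reads $\pi_i(\sigma_i+\nu_i)=\mu f_i$. Therefore

$$
-\Delta s_i\Delta\lambda_i=\frac{\pi_i}{2}\big(\sigma_i^2+\nu_i^2-(\sigma_i+\nu_i)^2\big)\ge\frac{\beta\mu}2(\sigma_i^2+\nu_i^2)-\frac{\mu}{2\beta}f_i^2 .
$$

Insert this in (6) and divide by $\mu$:

$$
X^2\le KT^2+KT\big(\|\hat z\|+\|\hat y\|+\|\hat\lambda\|\big)+\frac K{\mu L}\|\hat y\|\|\hat z\|.\tag{17}
$$

Lemma 2 gives $\|\hat s\|+\|\hat\lambda\|\le KX$. Hence, by (7),

$$
\|\hat z\|+\|\hat y\|+\|\hat s\|+\|\hat\lambda\|\le K(X+T).\tag{18}
$$

We claim that $\|\hat y\|\|\hat z\|\le K\mu^{1-a}(X+T)^2$.

*Case $a=1$.* This follows from (18).

*Case $a=\frac12$.* Inequality (8) gives $\|\hat z\|\le K\sqrt\mu\,(X+T)$. Use (18) for $\hat y$.

*Case $a=0$.* Lemma 3 gives $s_i\le K\sqrt\mu$ on $\mathcal P$ and $\lambda_i\le K\sqrt\mu$ off $\mathcal A$. Thus $\|\hat s_{\mathcal P}\|+\|\hat\lambda_{\mathcal A^c}\|\le K\sqrt\mu\,X$. By (9), both $\|\hat z\|$ and $\|\hat y\|$ are at most $K\sqrt\mu\,(X+T)$.

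Now (17) becomes

$$
X^2\le KT(X+T)+\frac{K}{\mu^aL}(X+T)^2 .
$$

Choose $K_0\ge L_0$ so that the last coefficient is at most $1/4$ whenever $L\ge K_0\mu^{-a}$. Then $X\le KT$, which is the required estimate. If $t=0$ and $f=0$, then $X=0$, and (18) gives $\Delta=0$. The square system (3) is therefore nonsingular. ∎

## Appendix C. Proofs of Results in Section IV-C

We use one counting fact. Suppose that every iteration satisfies $\mu_+\le(1-\omega\mu^p)\mu$ with $\omega\in(0,1)$. If $p>0$, then $\mu_+^{-p}\ge\mu^{-p}+p\omega$, so $\lceil\epsilon^{-p}/(p\omega)\rceil$ iterations suffice. If $p=0$, then $\lceil\omega^{-1}\log(1/\epsilon)\rceil$ iterations suffice.

### C.1 Proof of Theorem 2

Take $K_0,K_1$ from Theorem 1 with $\beta=1/2$. By (10), there is a constant $K_2$ with $M_\ell(\mathbf 1)\le K_2$ for all $\ell\ge1$. Put $K_3=K_1(2+K_2)$ and $\theta(\mu)=\theta_0\mu^{aD/2}$. The number

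$$
\eta=\theta(\mu)\,\ell(\mu)^{D/2}=\theta_0K_0^{D/2}
$$

does not depend on $\mu$. Choose $\bar\theta$ so that $\eta\le2^{-D-1}K_3^{-2}$. Then $K_3\eta\le1/8$ and $\theta(\mu)\le\eta\le1/16$.

Let $\rho=s\circ\lambda/\mu-\mathbf 1$. We prove that the iterates satisfy

$$
F(w)=\mu F(w^0),\qquad s,\lambda>0,\qquad M_{\ell(\mu)}(\rho)\le\theta(\mu).\tag{19}
$$

This holds at the start, where $\rho=0$. By (10), it implies $\|\rho\|_\infty\le\eta$, and hence $(w,\mu)\in\mathcal N(1/2)$.

Assume (19), and take the full step $\Delta(\theta')$ for any $\theta'\in[0,\theta(\mu)]$. Here $t=-\theta'$ and $f=-\theta'\mathbf 1-\rho$. By (10) and (11),

$$
M_{\ell(\mu)}(\sigma)+M_{\ell(\mu)}(\nu)\le K_3\theta(\mu),\qquad \|\sigma\|_\infty,\ \|\nu\|_\infty\le K_3\eta\le\tfrac18 .
$$

Thus the new slacks and multipliers are positive. With $\mu_+=(1-\theta')\mu$, formula (4) gives $\rho_+=(\mathbf 1+\rho)\circ\sigma\circ\nu/(1-\theta')$. Since $\ell(\mu_+)\ge\ell(\mu)$,

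$$
M_{\ell(\mu_+)}(\rho_+)\le2\|\sigma\|_\infty M_{\ell(\mu)}(\nu)\le2K_3^2\eta\,\theta(\mu)\le2^{-D}\theta(\mu)\le\theta(\mu_+).
$$

So (19) is preserved. The counting fact with $p=aD/2$ proves the theorem. ∎

*The tracking property used in Section V.* For points of the central path, the proof of Lemma 2 applies with $\tilde z=\bar z$ and $\tilde s=d-C\bar z$. The central point for $\mu=1$ is therefore an admissible start after $\Upsilon$ is enlarged.

Let $\mu'$ lie between the parameters of two consecutive iterates. From the earlier one, the step with $\theta'=1-\mu'/\mu$ gives a point satisfying (19) at $\mu'$. It changes each slack by a factor in $[7/8,9/8]$. Continue with steps $\Delta(0)$. By (10) and (11), each of them at least halves $M_{\ell(\mu')}(\rho)$, and step $j=0,1,\dots$ has $\|\sigma\|_\infty\le2^{-j}/8$. The slacks converge to $s(\mu')$, and their total change is a factor in $[1/2,2]$.

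### C.2 Proof of Theorem 3

In $\mathcal N(\beta)$, the vector $f$ defining $\Delta(\theta)$ satisfies $\|f\|_\infty\le K$. By (10) and (11), $\|\sigma\|_\infty+\|\nu\|_\infty\le K\mu^{-aD/2}$. By (4), every product at step length $\alpha$ is at least

$$
\beta(1-\alpha\theta)\mu+\alpha(1-\theta)(1-\beta)\mu-K\alpha^2\mu^{1-aD}
$$

and at most

$$
\beta^{-1}(1-\alpha\theta)\mu-\alpha(1-\theta)(\beta^{-1}-1)\mu+K\alpha^2\mu^{1-aD}.
$$

Hence the bounds defining $\mathcal N(\beta)$ hold for all $\alpha\le c\mu^{aD}$. The products stay positive, so $s$ and $\lambda$ do as well. The counting fact with $p=aD$ completes the proof. ∎

### C.3 Proof of Corollary 1

We verify the assumptions with constants that depend only on $\Upsilon$ and $\gamma$. Split $E=(E_x,E_u)$ into its state and input columns. By stability, $E_x^{-1}$ is bounded in both the Euclidean and the maximum norm. This gives Assumption 2. Setting each input to the center of its box gives Assumption 3.

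For $v=(x,u)$ we have $\|x\|\le K(\|Ev\|+\|u\|)$ and $\gamma\|u\|^2\le\|v\|_Q^2$. Assumptions 4 and 5 follow, and so do the existence of a KKT point and the second inequality of Assumption 6.

At most one bound on each input coordinate has slack below $\gamma$. The rows of $C_{\mathcal A}$ therefore select distinct input coordinates. Solving first for these inputs and then for the states gives a bounded right inverse of $J$. Assumption 6 holds, and Theorems 2 and 3 apply. ∎

## Appendix D. Proofs of Results in Section V

### D.1 Proof of Theorem 4

*The instance.* Let $\kappa=0$ if $a=1$, and $\kappa=1$ if $a=\frac12$. Put

$$
m=\lfloor\epsilon^{-a}/100\rfloor,\qquad \Lambda=800\Gamma^4,\qquad n=\lfloor\sqrt m/(64\Lambda)\rfloor .
$$

The first $nm\le N$ stages form $n$ blocks of length $m$. The dynamics are $x_{k+1}=A_kx_k+u_k-v_k$ with $x_0=0$. We take $A_k=0$ if $m$ divides $k$ or $k\ge nm$, and $A_k=1$ otherwise. The cost is $\sum_k(u_k+2v_k)+\frac\kappa2\|z\|^2$. The constraints are

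$$
0\le u_k,v_k\le1,\qquad |x_k|\le1,\qquad x_{bm}\ge\delta_b\quad(b=1,\dots,n),
$$

with thresholds $\delta_b\in[0,1/50]$ chosen below.

The system is controllable in one step, and all variables are boxed. Take $u_k=v_k=\frac12$, except for $(u_k,v_k)=(\frac34,\frac14)$ at the last step of each block. This is a Slater point with margin $\frac14$. So Assumptions 1–4 hold.

*The central path of one block.* The blocks decouple. Within one block, renumber so that $x_j=\sum_{i\le j}(u_i-v_i)$ for $j=1,\dots,m$. Let $\lambda=\mu/(x_m-\delta_b)$, and define

$$
g(x)=\kappa x+\frac{2\mu x}{1-x^2},\qquad p_i=\lambda-\sum_{j\ge i}g(x_j).
$$

Stationarity of the barrier function means that $u_i=U(1-p_i)$ and $v_i=U(2+p_i)$. Here $U(\alpha)$ is the unique root $u\in(0,1)$ of

$$
\frac\mu u-\frac\mu{1-u}-\kappa u=\alpha .
$$

Substitute $u=\mu\omega$. The implicit function theorem shows that $\omega$ is smooth in $(\alpha,\mu)$ for $\alpha\in[\frac12,3]$ and small $\mu\ge0$, with $\omega=1/\alpha$ at $\mu=0$. Hence

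$$
\varphi(p,\mu):=U(1-p)-U(2+p)=\mu\Big(\frac1{1-p}-\frac1{2+p}\Big)+\mu^2\psi(p,\mu)
$$

with $\psi$ smooth. For $|p|\le\frac18$ and small $\mu$, it follows that

$$
0\le\varphi\le\mu,\qquad \mu\le\partial_p\varphi\le2\mu,\qquad \tfrac14\le\partial_\mu\varphi\le1 .
$$

For now, treat $\mu\in[\epsilon,2\epsilon]$ and $\lambda\in[0,\frac18]$ as independent parameters. Consider the map $\Phi(x)_j=\sum_{i\le j}\varphi(p_i,\mu)$ on $[0,2\epsilon m]^m$. Since $2\epsilon m\le1/50$, on this box

$$
0\le g'\le\kappa+10\epsilon,\qquad 0\le\partial_\mu g\le6\epsilon m .
$$

Also $\zeta:=\epsilon m^2(\kappa+10\epsilon)\le1/900$. Thus $0\le\sum_jg(x_j)\le2\zeta$ and $|p_i|\le\frac18$. The map $\Phi$ sends the box into itself, and its Lipschitz constant in the maximum norm is at most $4\zeta<1/100$. Moreover,

$$
j\mu\le\partial_\lambda\Phi_j\le2j\mu,\qquad 0.24\,j\le\big(\tfrac14-24\epsilon^2m^2\big)j\le\partial_\mu\Phi_j\le j .
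$$

Let $X(\mu,\lambda)$ be the last coordinate of the fixed point. Each parameter derivative of the fixed point differs from that of $\Phi$ by at most $1/99$ of the maximum norm of the latter. Therefore

$$
m\mu/2\le\partial_\lambda X\le3m\mu,\qquad m/8\le\partial_\mu X\le2m.\tag{20}
$$

*The turns.* Put $\mu_b=\epsilon(1+b\Lambda/\sqrt m)\le\frac{65}{64}\epsilon$ and $\delta_b=X(\mu_b,0)$. Fix $b,j\le n$. By (20),

$$
X(\mu_j,\tfrac18)-\delta_b\ge m\epsilon/16-m\epsilon/32=m\epsilon/32 .
$$

For $m>512$, the equation $\lambda\,(X(\mu_j,\lambda)-\delta_b)=\mu_j$ therefore has a root in $(0,\frac18)$. The barrier function is strictly convex, so this root gives the central point of block $b$.

Let $S_b(\mu_j)$ be the central slack of $x_{bm}\ge\delta_b$, and let $h=X(\mu_j,0)-\delta_b$. By (20),

$$
h\le S_b(\mu_j)\le h+\frac{3m\mu_j^2}{S_b(\mu_j)},\qquad\text{so}\qquad S_b(\mu_j)\le h_++\sqrt{3m}\,\mu_j .
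$$

With $\eta=\epsilon\sqrt m$, the bounds on $\partial_\mu X$ now give

$$
S_b(\mu_j)\le2\eta\quad(j\le b),\qquad \tfrac18(j-b)\Lambda\eta\le S_b(\mu_j)\le3(j-b)\Lambda\eta\quad(j>b).\tag{21}
$$

*Counting segments.* Let $P_j$ be a point of the curve that corresponds to $\mu_j$ in Definition 4. Regard $S_b=x_{bm}-\delta_b$ as an affine function, which is positive at every $P_j$. Suppose that $P_i,P_j,P_l$ are collinear, with $i<j<l$.

The point $P_i$ cannot lie between the other two, because $S_i(P_i)\le2\Gamma\eta$ while $S_i\ge\Lambda\eta/(8\Gamma)$ at both of them. Nor can $P_l$, because $S_j(P_l)\ge\Lambda\eta/(8\Gamma)$ while $S_j\le2\Gamma\eta$ at the other two. Hence $P_j=tP_l+(1-t)P_i$ with $t\in[0,1]$.

From $S_j(P_j)\ge tS_j(P_l)$ and (21), we get $t\le16\Gamma^2/((l-j)\Lambda)$. Using $(l-i)/(l-j)\le2(j-i)$,

$$
\frac{(j-i)\Lambda\eta}{8\Gamma}\le S_i(P_j)\le3t\Gamma(l-i)\Lambda\eta+2\Gamma\eta\le98\,\Gamma^3(j-i)\eta .
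$$

This contradicts $\Lambda=800\Gamma^4$. Each segment therefore contains at most two of the points $P_j$. The curve has at least $\max(1,n/2)\ge c\,\Gamma^{-4}\epsilon^{-a/2}$ segments. ∎

### D.2 Proof of Theorem 5

*The instance.* Let $H$ be a large integer, and let $\Lambda=K_4\Gamma^2$ for a large absolute constant $K_4>8$. Take $n=\lfloor(4/3)^H/(2\Lambda)\rfloor$ complete binary trees of height $H$. Join their roots by a path that carries no constraints.

Each node has one variable $x$. At each non-leaf, impose $x=\frac34(x_{\rm left}+x_{\rm right})$ and $|x|\le1$. At each leaf, impose $-\frac12\le x\le1$. The cost is $\frac12\|z\|^2$, plus $\mu_bx$ for each leaf of tree $b$, where

$$
\mu_b=\tfrac12+b\Lambda(3/4)^H\in[\tfrac12,1].
$$

The point $0$ is a Slater point, all variables are boxed, and $Q=I$.

By uniqueness and symmetry, both the solution and the central points take the value $(2/3)^h\xi_b$ at depth $h$ of tree $b$, where $\xi_b$ is the root value. The cost of tree $b$ is then

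$$
\tfrac12\xi_b^2\sum_{h=0}^H(8/9)^h+\mu_b(4/3)^H\xi_b .
$$

For large $H$, the solution has $\xi_b=-1$, and all other slacks are at least $\frac14$. So only the lower bounds at the roots belong to $\mathcal A$.

To construct a right inverse of $J$, start at each root and solve each equation by giving the two children equal values. The map from one level to the next has norm $2\sqrt2/3<1$, so this right inverse is bounded. Assumptions 2 and 6 follow.

*The central path.* At $x=0$, the derivative of the cost plus barrier is zero at a non-leaf and $\mu_b-\mu$ at a leaf. For $\mu\le1$, the second derivatives at the non-root nodes are positive and bounded on the relevant range. Stationarity in $\xi_b$ therefore reads

$$
\frac{2\mu\xi_b}{1-\xi_b^2}+\Theta\,\xi_b=(4/3)^H(\mu-\mu_b),\qquad 0\le\Theta\le K\sum_h(8/9)^h .
$$

Choose $K_4$ so that $\Theta\le\Lambda/2$. At $\mu=\mu_b$ we have $\xi_b=0$. At $\mu=\mu_j$ with $j\ne b$, the right side has modulus at least $\Lambda$. Then $\xi_b$ has the sign of $j-b$, and $1-|\xi_b|\le4/\Lambda$.

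*Counting segments.* Let $P_j$ correspond to $\mu_j$, and take $i<j<l$. The slack $1-\xi_i$ is at least $1/\Gamma$ at $P_i$, and at most $4\Gamma/\Lambda$ at $P_j$ and $P_l$. The slack $1+\xi_l$ is at least $1/\Gamma$ at $P_l$, and at most $4\Gamma/\Lambda$ at $P_i$ and $P_j$.

Hence neither $P_i$ nor $P_l$ lies between the other two points. If $P_j=tP_l+(1-t)P_i$ with $t\in[0,1]$, then both $t$ and $1-t$ are at most $4\Gamma^2/\Lambda<\frac12$, which is impossible. The curve therefore has at least $n/2$ segments. Finally, $|V|\le(8/3)^H\le(4/3)^{4H}$, so $n/2\ge c\,\Gamma^{-2}|V|^{1/4}$. ∎
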